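\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Critical constant of the diagonal Taylor series and phonon gaps
of infinite Frenkel-Kontorova chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding Frenkel-Kontorova chain has an analytic modulation function.
Assuming that the diagonal of its Taylor-Fourier expansion grows
geometrically, van Erp and Fasolino extracted a constant
$K_c'\approx0.98$ at the golden mean. This was later identified as the
threshold of the complex semi-standard map. Here we prove the growth law
for every Diophantine spacing, up to a factor $\exp O(\ln^2n)$ at order
$n$, and obtain convergence rates for the evaluation of $K_c'$. We then
show that $K_c'$ is also a constant of the real chain. To leading order in
the coupling $K$, the $n$-th gaps of the phonon spectrum are sums of
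squares of size $(K/K_c')^n\exp O(\ln^2n)$. Exactly one gap is anomalous
and opens as $K^4$ instead of $K^2$. It follows that, apart from countably
many couplings, all gaps are open at weak coupling, and the low-frequency
spectrum is a Cantor set all the way up to the Aubry transition.
\end{abstract}

\section{Introduction}

For golden mean spacing, Greene's method places the Aubry transition of
the Frenkel-Kontorova model (FKM) at $K_c\approx0.971635$ \cite{Greene}.
Computer proofs give a golden invariant circle at $0.9716$ \cite{FHL} and
none at $0.9718$ \cite{Jungreis}. Van Erp and Fasolino \cite{EF} fitted a
geometric law to the diagonal Taylor-Fourier coefficients of the
modulation function and found the larger value $K_c'\approx0.97978$.
Gentile and van Erp \cite{GE} explained that this is the threshold of the
semi-standard map \cite{GP}, which does not describe a chain. At higher
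order they found $0.97937$. As a function of the spacing, $\ln K_c'$ is
known up to a bounded error in terms of the Brjuno sum \cite{Davie,CM},
but those estimates do not tell how fast such fits converge.

Here we prove the growth law with an error term, eq.~(\ref{growth}), and
show that no finite number of diagonals can reveal a smaller threshold,
eq.~(\ref{offdiag}). We then prove that $K_c'$ governs the gaps in the
phonon spectrum of the real chain, eqs.~(\ref{width}) and (\ref{limit}),
and deduce that these gaps are open.

The phonon spectrum has been studied numerically \cite{Burkov,KS}, and it
is known to reach zero frequency in the sliding phase \cite{AnSu}. For
quasiperiodic operators, all gaps are open for generic small potentials
\cite{PS,Puig} and for the non-critical almost Mathieu operator
\cite{AYZ}. Neither result covers the FKM, whose phonons see a specific
potential fixed by a nonlinear equation. The main new ingredient is the
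identity (\ref{square}). We do not narrow the numerical bounds on $K_c$
itself.

\section{The model}

The chain has energy
\begin{equation}
\sum_j\Big[\frac12(x_j-x_{j-1}-l)^2+\frac{K}{(2\pi)^2}(1-\cos2\pi x_j)\Big].
\end{equation}
We put $d_n=2\sin\pi nl$ and $\omega_n=|d_n|$. Throughout, $l$ is
Diophantine: $\omega_n\ge\gamma n^{-\tau}$ for all $n\ge1$, with some
$\gamma,\tau>0$. The letter $C$ denotes constants that may change from
line to line.

The ground states are $x_j=\theta+jl+g(\theta+jl)$, where $g$ has period
one, has zero mean and solves
\begin{equation}
2g(x)-g(x+l)-g(x-l)=-\frac{K}{2\pi}\sin2\pi\big(x+g(x)\big).
\label{mod}
\end{equation}
By the Kolmogorov-Arnold-Moser (KAM) theorem, the series
$g=\sum X_k^nK^ne^{2\pi ikx}$ converges in a complex strip for small $K$.
As in ref.~\cite{EF} we write $P(n,k,1)=2\pi iX_k^n$. We define $K_c$ as
the largest number such that this solution continues to $|K|<K_c$ as a
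real-analytic function of $(x,K)$ with $1+g'>0$.

Phonons of squared frequency $E$ obey
\begin{equation}
2\epsilon_j-\epsilon_{j+1}-\epsilon_{j-1}-W(\theta+jl)\epsilon_j=E\epsilon_j,
\qquad W(x)=-K\cos2\pi\big(x+g(x)\big).
\label{phonon}
\end{equation}
We use the following standard properties of the integrated density of
states $N(E,K)$ \cite{JM,Puig}. It is continuous, it is non-decreasing in
$E$, and its points of increase form the spectrum. The mean angle per site
through which solutions of eq.~(\ref{phonon}) turn is $\pi N$. On a gap,
$N$ equals a \emph{label}, that is, the fractional part of $kl$ for some
integer $k\ne0$.

At $K=0$ the two labels with $|k|=n$ are attained at
\begin{equation}
E_n^\sigma=2-2\sigma\cos\pi nl,\qquad\sigma=\pm1 .
\end{equation}
Let $G_n^\sigma(K)$ be the length of the interval of energies on which
$N(E,K)=N(E_n^\sigma,0)$. The gap is open if $G_n^\sigma>0$ and closed
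otherwise.

\section{Correspondence with the semi-standard map}

With $u=2\pi ig$, $t=-K/2$ and $\xi=e^{2\pi ix}$ we have
\begin{equation}
2u(x)-u(x+l)-u(x-l)=t\xi e^u-t\xi^{-1}e^{-u},\qquad
W=t\xi e^u+t\xi^{-1}e^{-u}.
\label{uW}
\end{equation}
By induction on the order, $u$ and $W$ are power series in $z=t\xi$ and
$\tilde z=t/\xi$ with real coefficients. Under $\xi\to1/\xi$, $u$ is odd
and $W$ is even. Setting $\tilde z=0$ leaves the series
$\varphi=\sum_{n\ge1}\varphi_nz^n$ and $v=\sum_{n\ge1}v_nz^n$, which satisfy
\begin{equation}
v=ze^{\varphi},\qquad \omega_n^2\varphi_n=v_n .
\label{ssm}
\end{equation}
These are the equations of the semi-standard map, and all their
coefficients are positive \cite{GP}. The Fourier coefficients $u_k$ of $u$
and $w_k$ of $W$ are therefore
\begin{equation}
u_{\pm k}=\pm\varphi_kt^k+O(t^{k+2}),\qquad
w_{\pm k}=v_kt^k+O(t^{k+2})\quad(k\ge1),\qquad w_0=O(t^2).
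\label{wk}
\end{equation}
In particular $P(n,n,1)=(-\frac12)^n\varphi_n$. The series $\varphi$ and
$v$ have a common radius of convergence $\rho>0$, and the constant
estimated in ref.~\cite{EF} is $K_c'=2\rho$.

Equation (\ref{ssm}) has the usual solution in terms of trees
\cite{Gallavotti}. Let $\mathcal T$ be a tree on the vertices
$1,\dots,n$. For an edge $e$ and a vertex $r$, let $|e|_r$ be the number
of vertices that $e$ separates from $r$. A rooted tree is a root joined to
a set of rooted trees, so
\begin{equation}
v_n=\frac1{n!}\sum_{\mathcal T}\sum_{r}p_r(\mathcal T)^2,\qquad
p_r(\mathcal T)=\prod_e\frac1{d_{|e|_r}} .
\label{tree}
\end{equation}
If we mark a second vertex $r'$ and delete the edges of the path $[r,r']$,
an ordered sequence of rooted trees remains. Hence, for arbitrary numbers
$c_m$,
\begin{align}
S_n[c]&\equiv\sum_{0=m_0<\dots<m_s=n}\ \prod_{i=1}^{s}v_{m_i-m_{i-1}}
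\prod_{i=1}^{s-1}c_{m_i}\nonumber\\
&=\frac1{n!}\sum_{\mathcal T}\sum_{r,r'}\
\prod_{e\notin[r,r']}\omega_{|e|_r}^{-2}\prod_{e\in[r,r']}c_{|e|_r},
\label{path}
\end{align}
where the first sum includes all $s\ge1$. The choice $c_m=\omega_m^{-2}$
gives $S_n=nv_n$.

\section{Growth of the Taylor-Fourier coefficients and evaluation of $K_c'$}

Differentiating eq.~(\ref{ssm}) gives
$(n-1)v_n=\sum_{k<n}k\varphi_kv_{n-k}$. We keep one term with $k\ge n/2$
and use $\varphi_k\ge v_k/4$. This gives the first inequality below, and
Fekete's lemma gives the second:
\begin{equation}
v_{k+m}\ge\tfrac18v_kv_m,\qquad a_n\equiv v_n\rho^n\le8 .
\label{super}
\end{equation}
Bounds of this kind are used in refs.~\cite{Davie,CM}. To control the rate
we need an inequality in the opposite direction.

Let $S_k(\theta)$ be the sum (\ref{path}) with
$c_m=1/[4\sin^2\pi(\theta+ml)]$. We have $S_k(0)=kv_k$, and the reflection
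$m\to k-m$ gives $S_k(-kl)=kv_k$. The function $S_k$ has period one and
tends to $v_k$ as $\mathrm{Im}\,\theta\to\pm\infty$. Its poles lie at
$\theta=-jl$ with $0<j<k$. The terms that are singular there add up to
$S_j(\theta)S_{k-j}(\theta+jl)/[4\sin^2\pi(\theta+jl)]$. Subtracting the
polar parts and applying Liouville's theorem, we find
\begin{equation}
S_k(\theta)=v_k+\sum_{j=1}^{k-1}j(k-j)v_jv_{k-j}
\Big[\frac1{4\sin^2\pi(\theta+jl)}+B_j\cot\pi(\theta+jl)\Big].
\end{equation}
Here $4\pi B_j$ is the logarithmic derivative of
$S_j(\theta)S_{k-j}(\theta+jl)$ at $\theta=-jl$. Both factors are sums of
positive terms, so $|B_j|\le\sum_{0<i<k}|\cot\pi il|$. The Diophantine
condition and eq.~(\ref{super}) now give, with some $\alpha=\alpha(l)$,
\begin{equation}
S_k(ml)\le(k+m)^{\alpha}v_k\qquad(k,m\ge1).
\label{shift}
\end{equation}

In a rooted tree with $n\ge4$ vertices, the edges with $|e|_r>n/2$ form a
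path, possibly empty, that starts at the root. Its last vertex carries a
subtree of size $m>n/2$ whose branches have size at most $n/2$. With
$v^*=z\exp\sum_{k\le n/2}\varphi_kz^k$ this gives
\begin{equation}
v_n=v_n^*+\sum_{n/2<m<n}v_m^*\,\omega_m^{-2}S_{n-m}(ml).
\end{equation}
Some collection of these branches has total size $k\in[n/4,n/2]$. Indeed,
either one branch has such a size, or we can collect smaller ones until
their total reaches $n/4$. Forests of size $k$ have total weight
$v_{k+1}$. Hence $v_m^*\le\sum_kv_{k+1}v_{m-k}$, summed over $k<m$ in that
range. Putting $a_0=1$, using eq.~(\ref{shift}) and enlarging $\alpha$, we
obtain
\begin{equation}
a_n\le n^\alpha\max\big\{a_{n_1}a_{n_2}a_{n_3}:\
n_1+n_2+n_3=n+1,\ 0\le n_i\le\tfrac34n\big\}.
\label{sub}
\end{equation}

Let $\beta=\alpha+1$ and let $M\ge3\cdot64^\beta$ be an integer. Suppose
that
\begin{equation}
a_n\le n^{-\beta}e^{-n/M}
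\label{false}
\end{equation}
for $M<n\le8M$. We show by induction that it then holds for all $n>M$. For
$n>8M$, the two largest $n_i$ in eq.~(\ref{sub}) exceed $n/8>M$. The third
factor is at most $24e^{-n_3/M}$, by eq.~(\ref{super}) if $n_3\le M$ and by
the induction hypothesis otherwise. Thus
$a_n\le24\cdot64^\beta n^{-\beta-1}e^{-n/M}$, which implies
eq.~(\ref{false}). But then $v$ would converge beyond $\rho$. We conclude
that
\begin{equation}
a_{n}\ge e^{-8}n^{-\beta}\quad\text{for at least one }n\in(M,8M].
\label{window}
\end{equation}

For any large $n$ we choose such an index $n'$ with
$M=\lfloor(n-1)/8\rfloor$. Then $1\le n-n'\le7n/8$ and
$a_n\ge a_{n'}a_{n-n'}/8$. After $O(\ln n)$ repetitions the remaining
index is bounded, so $a_n\ge e^{-C\ln^2n}$. On the other hand
$ze^{\varphi(z)}=v(z)\le4\varphi(z)$ for $0<z<\rho$, so $\varphi(\rho)$ is
finite. This proves the growth law: \emph{for every Diophantine $l$ and
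every $n\ge2$,}
\begin{equation}
e^{-C\ln^2n}\le|P(n,n,1)|\,(K_c')^n\le C .
\label{growth}
\end{equation}
For the golden mean, the estimate of ref.~\cite{EF} from consecutive
Fibonacci orders $F_j$ therefore satisfies
\begin{equation}
\Big|\frac{P(F_{j-1},F_{j-1},1)}{P(F_j,F_j,1)}\Big|^{1/F_{j-2}}
=K_c'+O\Big(\frac{j^2}{F_j}\Big).
\end{equation}
Equations (\ref{super}) and (\ref{window}) also give a monotone sequence
of upper bounds with a better guaranteed rate:
\begin{equation}
K_c'\le2\min_{n\le M}\Big(\frac8{v_n}\Big)^{1/n}\le K_c'+C\,\frac{\ln M}{M}
\qquad(M\ge2).
\end{equation}

The neighbouring diagonals grow no faster. Write
$u=\sum_j\tilde z^{\,j}u^{(j)}(z)$. Let $\mathcal A$ be the algebra of series
whose $m$-th coefficient is $O(m^C\rho^{-m})$ for some $C$. It contains
$\varphi$, $v$ and $e^{-\varphi}$. If it contains $u^{(i)}$ for all $i<j$,
then eq.~(\ref{uW}) gives, for $m>j$,
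\[
\omega_{m-j}^2u_m^{(j)}=r_m+\sum_{j<m'<m}v_{m-m'}u_{m'}^{(j)}
=r_m+\sum_{j<m'<m}S_{m-m'}\big((m'-j)l\big)\,\omega_{m'-j}^{-2}\,r_{m'} .
\]
Here $r\in\mathcal A$ collects the lower orders in $\tilde z$ and the
finitely many terms with $m'\le j$. The second form follows by iterating
the first. By eq.~(\ref{shift}), $u^{(j)}\in\mathcal A$. So for each fixed $j$,
\begin{equation}
|P(n,n-2j,1)|\le C_j\,n^{C_j}(K_c')^{-n}.
\label{offdiag}
\end{equation}
A radius of convergence below $K_c'$, as found numerically in
ref.~\cite{GE}, can thus only come from coefficients with $n-|k|\to\infty$.

\section{Taylor expansion of the phonon gaps}

Fix $n$ and $\sigma$. The substitution $\epsilon_j=\sigma^j\psi(\theta+jl)$
turns eq.~(\ref{phonon}) into $L\psi=0$, where
\[
L\psi=(2-E-W)\psi(x)-\sigma\psi(x+l)-\sigma\psi(x-l).
\]
On the functions $f_m=e^{\pi i(2m-n)x}$ we have
\begin{equation}
Lf_m=\delta_mf_m-\sum_{k\ne0}w_kf_{m+k},\qquad
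\delta_m=E_n^\sigma-E-w_0-\sigma d_md_{n-m}.
\end{equation}
At $E=E_n^\sigma$ and $t=0$, only $\delta_0$ and $\delta_n$ vanish.

Fix $M\ge\max(n,4)$. Consider walks on the integers that start at $0$,
have non-zero steps $k$ with $\sum|k|\le M$, and have no intermediate point
at $0$ or $n$. Give each step the weight $w_k$, and each visit to a point
$m\ne0,n$ the weight $1/\delta_m$. Let $\psi$ be $f_0$ plus the sum of the
$f_m$ with $m\ne0,n$, each multiplied by the total weight of the walks that
end at $m$. Then, uniformly in $x$ and in $E$ near $E_n^\sigma$,
\begin{equation}
L\psi=-\chi f_0-\eta f_n+O(t^{M+1}).
\end{equation}
Here $\eta$ is the weight of the walks that end at $n$, and $\chi+\delta_0$
is the weight of those that return to $0$. Both are real and analytic in
$(E,t)$, with $\chi=E-E_n^\sigma+O(t^2)$ and $\eta=O(t^n)$.

Let $\bar E$, $E^c$ and $E^s$ be the solutions near $E_n^\sigma$ of
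$\chi=0$, $\chi=-\eta$ and $\chi=\eta$. At $E^c$ the function
$\mathrm{Re}\,\psi=\cos\pi nx+O(t)$ is annihilated by $L$ up to
$O(t^{M+1})$. At $E^s$ the same holds for
$-\mathrm{Im}\,\psi=\sin\pi nx+O(t)$. Moreover
\begin{equation}
|E^c-E^s|=2|\eta(\bar E)|\,\big(1+O(t)\big).
\label{split}
\end{equation}
The next section shows that this splitting gives the width of the gap.

Only increasing walks contribute to $\eta$ at order $t^n$. By
eq.~(\ref{wk}), $\eta(\bar E)=\Gamma_n^\sigma t^n+O(t^{n+2})$, where
$\Gamma_n^\sigma=S_n[c]$ with $c_m=-\sigma/(d_md_{n-m})$. The terms of this
sum can have both signs. In the tree form of eq.~(\ref{path}), however,
$|e|_{r'}=n-|e|_r$ for edges on the path $[r,r']$, and $|e|_{r'}=|e|_r$ for
all other edges. The summand is therefore
$(-\sigma)^{\mathrm{dist}(r,r')}p_rp_{r'}$. A tree is bipartite, so the sign
factorizes, and
\begin{equation}
\Gamma_n^\sigma=\frac1{n!}\sum_{\mathcal T}
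\Big[\sum_r(-\sigma)^{\mathrm{dist}(r,1)}p_r(\mathcal T)\Big]^2 .
\label{square}
\end{equation}
Thus $\Gamma_1^\sigma=1$, $\Gamma_2^-=2/\omega_1^2$ and $\Gamma_2^+=0$. The
Cauchy-Schwarz inequality and eq.~(\ref{tree}) give
$\Gamma_n^\sigma\le nv_n$.

For a lower bound let $n\ge3$. Take a tree $\mathcal T_0$ on
$1,\dots,n-2$ and one of its vertices $r$. Join the vertex $n-1$ to $r$,
and join the vertex $n$ either to $r$ or to $n-1$. Different choices give
different trees. Moving the root from $r$ to $r'$ multiplies the signed
weight in eq.~(\ref{square}) by $\prod_{e\in[r,r']}q_{|e|_r}$, where
$q_m=-\sigma d_m/d_{n-m}$. For $r'\in\mathcal T_0$ this product is the same
in both trees; call its sum over these vertices $X$. Up to sign, the two
brackets in eq.~(\ref{square}) are
\[
\frac{p_r(\mathcal T_0)}{d_1^2}\,(X+2q_1)\qquad\text{and}\qquad
\frac{p_r(\mathcal T_0)}{d_1d_2}\,(X+q_2+q_1q_2).
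\]
Whatever $X$ is, their squares add up to at least
$p_r(\mathcal T_0)^2Y^2/32$, where
\[
Y=2q_1-q_2-q_1q_2
=\frac{2d_1^2}{d_{n-1}d_{n-2}}\big[\sigma\cos\pi(n-1)l-\cos\pi l\big].
\]
The last bracket has modulus at most $2$, and the product of its values
for $\sigma=\pm1$ is $d_nd_{n-2}/4$. Hence $|Y|\ge\omega_1^2\omega_n/8$.
Summing over $\mathcal T_0$ and $r$, we arrive at
\begin{equation}
\frac{\omega_1^4\omega_n^2}{2048\,n^2}\,v_{n-2}\le\Gamma_n^\sigma\le nv_n
\qquad(n\ge3).
\label{compare}
\end{equation}

The case $n=2$, $\sigma=+1$ requires the next order. Here
$\delta_m=\omega_{m-1}^2-E-w_0$. With
$b=\omega_2^2-\omega_1^2=d_1d_3\ne0$, the equation $\chi=0$ gives
\[
-\delta_1=\omega_1^2+t^2(\varphi_1-1/b)+O(t^4),\qquad
\delta_{-1}=\delta_3=b+O(t^2).
\]
The walks from $0$ to $2$ of total length at most four are the direct step
and those with intermediate points $(1)$, $(-1)$, $(3)$, $(-1,1)$ and
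$(1,3)$. Therefore
\begin{equation}
\eta(\bar E)=w_2+\frac{w_1^2}{\delta_1}+\frac{2w_1w_3}{b}
+\frac{2w_1^2w_2}{\delta_1b}+O(t^6).
\label{eta2}
\end{equation}
Write $e^u=\sum h_k\xi^k$. By eq.~(\ref{uW}),
$\omega_1^2u_1=t(h_0-h_{-2})$, $w_1=t(h_0+h_{-2})$ and
$w_2=t(h_1+h_{-3})$. To the required order,
\begin{align*}
h_0&=1-u_1^2, & h_1&=u_1-u_1u_2-\tfrac12u_1^3,\\
h_{-2}&=-u_2+\tfrac12u_1^2, & h_{-3}&=-u_3+u_1u_2-\tfrac16u_1^3 .
\end{align*}
It follows that
\[
w_2-w_1^2/\omega_1^2=t^4\big(-\varphi_3+3\varphi_1\varphi_2
-\tfrac76\varphi_1^3\big)+O(t^6).
\]
Since $v_2=\varphi_1$ and $v_3=\varphi_2+\frac12\varphi_1^2$, the rest of
eq.~(\ref{eta2}) contributes $t^4$ times
$\varphi_1^3+2(\varphi_2-\varphi_1^2)/b=\varphi_1^3-2\varphi_1\varphi_2$.
Using $\omega_2^2=\omega_1^2(4-\omega_1^2)$ and
$\omega_3^2=\omega_1^2(3-\omega_1^2)^2$, we get
\begin{equation}
\eta(\bar E)=t^4\big(-\varphi_3+\varphi_1\varphi_2-\tfrac16\varphi_1^3\big)
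+O(t^6)=-\frac{t^4}{6\omega_3^2}+O(t^6).
\label{anomalous}
\end{equation}

\section{Phonon gaps of infinite systems up to the Aubry transition}

The transfer matrix of eq.~(\ref{phonon}) is
\[
T(x)=\begin{pmatrix}2-E-W(x)&-1\\1&0\end{pmatrix}.
\]
We write $Q^+(x)=Q(x+l)$, denote averages over $x$ by $\av{\cdot}$, and let
$J$ be the rotation by $\pi/2$. Consider a point $(E_*,K_*)$ with
$|K_*|<K_c$ at which
\begin{equation}
T_*Q=\pm Q^+
\label{trivial}
\end{equation}
for some real-analytic $SL(2,\mathbb R)$-valued $Q$ of period two. We
determine the gap near such a point by Moser's method of counterterms
\cite{Moser}, which Puig and Sim\'o applied to the gaps of Hill's equation
\cite{PS}.

Put $\mu=(E-E_*,K-K_*)$ and let $\mathbf q^{\top}$ be the first row of $Q$.
Then
\[
\tilde T\equiv\pm(Q^+)^{-1}TQ=I+(E-E_*+W-W_*)\,J\mathbf q\mathbf q^{\top}.
\]
The second row of $Q$ is $\pm\mathbf q^\top(x-l)$, so
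$\av{\mathbf q\mathbf q^\top}$ is positive definite. After multiplying $Q$
on the right by a constant matrix we may assume that it equals $sI$, with
$s>0$.

There are a constant matrix $\Lambda(\mu)=O(\mu)$ and a periodic matrix
$Z(x,\mu)=I+O(\mu)$, both real-analytic, such that
$(\tilde T-\Lambda)Z=Z^+$. To construct them, let
$R=(\tilde T-\Lambda)Z-Z^+$ be the error of an approximation with $Z$ near
$I$. Solve
\[
U^+-U=(Z^+)^{-1}(R-\lambda Z),\qquad\av U=0,
\]
where the constant matrix $\lambda=O(R)$ is chosen to make the right-hand
side average to zero. Replacing $Z$ by $Z(I+U)$ and $\Lambda$ by
$\Lambda+\lambda$ changes the error to $(R-\lambda Z)U$. On a complex strip
narrower by $\delta$, this is at most $C\delta^{-\tau-1}\|R\|^2$. We start
from $Z=I$, $\Lambda=0$ and halve $\delta$ at each step. The iteration
converges uniformly for small complex $\mu$, and it preserves reality.

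We now have $(Z^+)^{-1}\tilde TZ=I+F$ with
$F=(Z^+)^{-1}\Lambda Z=\Lambda+O(|\mu||\Lambda|)$. Since
$\av{\ln\det(I+F)}=0$, the trace of $\Lambda$ is $O(|\mu||\Lambda|)$.
Averaging the first order in $\mu$ gives $\partial_E\Lambda=sJ$ at $\mu=0$.
The antisymmetric part of $\Lambda$ therefore vanishes on an analytic curve
$E=E(K)$. Let $\zeta(K)$ be the symmetric traceless part of $\Lambda$ on
this curve, with eigenvalues $\pm|\zeta|$. It is analytic in $K$. For
$E=E(K)+\Delta$,
\begin{equation}
F=s\Delta J+\zeta+O\big(|\mu|(|\Delta|+|\zeta|)\big).
\label{normal}
\end{equation}

The matrix $I+F$ increases the polar angle $\vartheta$ of a vector by
$s\Delta+|\zeta|\sin(2\vartheta+\mathrm{const})$, with the same error. The
mean increase per step has modulus $\pi|N(E,K)-N(E_*,K_*)|$, because the
winding number of $QZ$ does not depend on $\mu$. If
$s|\Delta|<(1-C|K-K_*|)|\zeta|$, the increase is positive at one angle and
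negative at another, for all $x$. The angle then stays bounded and $N$ is
unchanged. If $s|\Delta|=(1+C|K-K_*|)|\zeta|>0$, or if $\zeta=0$ and
$\Delta\ne0$ is small, the increase has a fixed sign and $N$ has changed.
As $N$ is monotone, the interval on which $N=N(E_*,K_*)$ has length
\begin{equation}
G(K)=\frac2s\,|\zeta(K)|\,\big(1+O(K-K_*)\big).
\label{local}
\end{equation}

We apply this first at $(E_n^\sigma,0)$. To any function $\psi$ associate
the vector $\Psi=(\psi(x),\sigma\psi(x-l))^\top$, so that
$T\Psi-\sigma\Psi^+=(L\psi,0)^\top$. The vectors of $\cos\pi nx$ and
$\pm\sin\pi nx$, with a common normalization, are the columns of a suitable
$Q$. For the two approximate solutions of the previous section,
$y=(QZ)^{-1}\Psi$ satisfies $(I+F)y-y^+=O(K^{M+1})$. Hence
$\av{Fy}=O(K^{M+1})$. Up to $O(K)$, $y$ is a constant non-zero multiple of
the first basis vector at $E^c$, and of the second at $E^s$. By
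eq.~(\ref{normal}), the three numbers
\[
\zeta_{11},\qquad s\big(E^c-E(K)\big)+\zeta_{12},\qquad
s\big(E^s-E(K)\big)-\zeta_{12}
\]
are then $O(|K||\zeta|+|K|^{M+1})$. Equation (\ref{local}) gives
$G_n^\sigma=|E^c-E^s|(1+O(K))+O(K^{M+1})$.

Together with eqs.~(\ref{split}), (\ref{compare}) and (\ref{anomalous}),
this proves that \emph{for every Diophantine $l$ every gap opens, with}
\begin{equation}
\begin{aligned}
G_n^\sigma(K)&=2\Gamma_n^\sigma\,|K/2|^n\big(1+O(K)\big),\quad
\Gamma_n^\sigma>0,\qquad (n,\sigma)\ne(2,+),\\
G_2^+(K)&=\frac{K^4}{48\,\omega_3^2}\big(1+O(K)\big).
\end{aligned}
\label{width}
\end{equation}
The $O(K)$ terms are not claimed to be uniform in $n$. By
eqs.~(\ref{growth}) and (\ref{compare}), \emph{for $n\ge3$ and both signs,}
\begin{equation}
e^{-C\ln^2n}\le\lim_{K\to0}\frac{G_n^\sigma(K)}{|K/K_c'|^n}\le16\,n .
\label{limit}
\end{equation}

To treat infinitely many gaps at one coupling, we use Eliasson's
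reducibility theorem \cite{Eliasson,Puig} together with the Moser-P\"oschel
criterion \cite{MP}. They give the following statement. Let $l$ be
Diophantine. Suppose that $T$, possibly after an analytic periodic change of
basis, is close enough to a constant $SL(2,\mathbb R)$ matrix on a complex
strip. The required closeness depends only on $l$, the strip and the norm
of that matrix. If $N(E_*,K_*)$ is a label whose gap is closed, then
eq.~(\ref{trivial}) holds.

For $|K|$ below some $K_0(l)\in(0,K_c)$, the closeness assumption holds on
the whole spectrum, since $W=O(K)$.

At low energies it holds throughout the sliding phase. Let $K_1<K_c$.
Differentiating eq.~(\ref{mod}) shows that the sliding mode $h=1+g'>0$
solves eq.~(\ref{phonon}) at $E=0$. In the basis formed by
$(h(x),h(x-l))^\top$ and $(0,1/h(x))^\top$, the matrix $T$ at $E=0$ is
upper triangular with unit diagonal. Solving one equation of the form
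$U^+-U=f-\av f$ makes it constant. These changes of basis are uniformly
analytic for $|K|\le K_1$. So the assumption holds for $0\le E\le E_1$,
with some $E_1>0$. A bounded positive solution at $E=0$ also implies that
$0$ is the bottom of the spectrum. By continuity, $N(E_1,K)\ge\nu>0$ for
$|K|\le K_1$. Every label below $\nu$ is thus attained only at energies in
$[0,E_1]$.

Now fix either an arbitrary label and the interval $|K|<K_0$, or a label
below $\nu$ and the interval $|K|<K_1$. Consider the couplings in this
interval at which the gap is closed. They form a closed set, since an open
gap survives small changes of $K$. Let $K_*$ be an accumulation point of
the set. Then eq.~(\ref{local}) applies at $K_*$. The zeros of the analytic
function $\zeta$ accumulate there, so the gap is closed in a whole
neighbourhood of $K_*$. The accumulation points therefore form a set that is
both open and closed in the interval. By eq.~(\ref{width}) it does not
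contain $K=0$, so it is empty. Hence the gap closes only at isolated
couplings.

We take the union of these couplings over all labels and over a sequence
$K_1\uparrow K_c$. This gives our final result. \emph{For every Diophantine
$l$ there is a countable set of couplings outside which the following
holds. If $|K|<K_0$, all phonon gaps are open and the spectrum is a Cantor
set. If $|K|<K_c$, all gaps with sufficiently small label are open, and the
spectrum is a Cantor set in a neighbourhood of the sliding mode.} The
Cantor property follows because the labels are dense and $N$ is continuous.
We have not determined whether any gap actually closes at a non-zero
coupling.

Thus, although $K_c'$ does not locate the Aubry transition, it is determined
by the phonons of the real chain:
\[
\frac1{K_c'}=\lim_{n\to\infty}\ \lim_{K\to0}\ \frac{G_n^\sigma(K)^{1/n}}{|K|}.
\]

\end{document}
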